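\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theo*}{Main Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\A{\mathcal A}
\def\e{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Homotopy braid groups of surfaces]{Torsion, linearity and orderability of homotopy braid groups of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The homotopy braid group of a surface is obtained from its braid group by letting each strand cross itself. For the disk, it was recently shown to be linear and torsion-free. We determine, for every compact surface and every number of strands, whether this group is torsion-free, whether it is linear, and whether it is left-orderable.
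\end{abstract}

\maketitle

\section*{Introduction}

Artin asked in \cite{Artin} whether a nontrivial braid can be undone if each strand may pass through itself, but not through the others. Goldsmith showed that this does happen \cite{Goldsmith}. Braids up to this relation, which is Milnor's \emph{link-homotopy} \cite{Milnor}, form the \emph{homotopy braid group}. Its pure subgroup is torsion-free and nilpotent, and is the basis of the link-homotopy classification of links by Habegger and Lin \cite{HL}.

The full group took longer to understand. The question of its torsion, which is tied to Lin's problem of finding torsion-free quotients of braid groups, was answered by Humphries for at most six strands \cite{Humphries}, and by Graff in general \cite{Graff2}. Linearity was established by Bardakov, Vershinin and Wu \cite{BVW}, and an explicit representation is given in \cite{Graff1}.

The same definition gives a group $hB_n(\Sigma)$ for any surface $\Sigma$. For closed orientable surfaces of positive genus, Yurasovskaya found a presentation of the pure subgroup \cite{Yura}, and Theodoro de Lima and de Mattos proved that this subgroup is bi-orderable \cite{LM}. For the full group, a presentation and an exact sequence were obtained in \cite{Lima1,Lima2}. To our knowledge, the torsion, linearity and orderability of the full group have remained undecided for surfaces with infinite fundamental group. We settle the three questions for all compact surfaces, orientable or not.

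\begin{theo*}
Let $\Sigma$ be a compact connected surface, possibly with boundary, and let $n\geq2$.
\begin{itemize}
\item[i.] $hB_n(\Sigma)$ is torsion-free if and only if $\Sigma$ is neither the sphere nor the projective plane.
\item[ii.] $hB_n(\Sigma)$ is linear over $\C$ if $\chi(\Sigma)\geq0$, and is linear over no field if $\chi(\Sigma)<0$.
\item[iii.] $hB_n(\Sigma)$ is left-orderable if and only if $n=2$ and $\Sigma$ either is orientable with nonempty boundary, or embeds in the torus or in the Klein bottle.
\end{itemize}
\end{theo*}

Part i is proved by lifting one cycle of strands to the universal cover. There, a count modulo a prime in the Magnus expansion rules out torsion. This count also gives a short proof of Graff's theorem, see Proposition \ref{prop:plane}.

The dichotomy in part ii comes from the fact that the linking number of two strands takes its values in the group ring of $\pi_1(\Sigma)$. When $\chi(\Sigma)<0$, this produces a wreath product which is not linear. When $\chi(\Sigma)=0$, the equivariant linking numbers and their higher analogues can all be read off from generic triangular matrices.

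In part iii, the main case is that of two strands. We show that a left order would define a real weight on equivariant linking numbers, and that this weight must annihilate the twisted intersection forms of the surface. Together with a relation given by the hyperelliptic involution, this excludes exactly the surfaces which are not listed.

\section{Homotopy braid groups and reduced groups}

Throughout, $\Sigma$ is a compact connected surface with fundamental group $\pi$, and $p_1,p_2,\ldots$ are distinct interior points. We call $\Sigma$ \emph{aspherical} if it is neither $S^2$ nor $\R P^2$. In that case, the interior $U$ of its universal cover is a plane, and $\pi$ is infinite unless $\Sigma$ is the disk $D^2$.

A group is \emph{left-orderable} if it has a total order invariant under left multiplication. Such groups are torsion-free, and their class is closed under subgroups and extensions. It contains the torsion-free abelian groups, and the fundamental groups of aspherical surfaces \cite{BRW}.

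\subsection{Braids up to link-homotopy}

A \emph{string link} is a union of $n$ disjoint arcs in $\Sigma\times[0,1]$, running from $\{p_1,\ldots,p_n\}\times\{0\}$ to $\{p_1,\ldots,p_n\}\times\{1\}$. A \emph{link-homotopy} is a homotopy of these arcs, relative to their endpoints, during which distinct arcs stay disjoint. By general position, it decomposes into ambient isotopies and self-crossing changes.

\begin{defi}
The \emph{homotopy braid group} $hB_n(\Sigma)$ is the quotient of the braid group $B_n(\Sigma)$ by the normal subgroup of braids that are link-homotopic to the trivial one. The image of the pure braid group $P_n(\Sigma)$ is denoted by $hP_n(\Sigma)$.
\end{defi}

The permutation of a braid, and the homotopy classes of its strands, are link-homotopy invariants. In particular, $hP_n(\Sigma)$ is the kernel of the map from $hB_n(\Sigma)$ to the symmetric group. An embedding of surfaces induces a homomorphism of homotopy braid groups.

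\subsection{Reduced groups of punctured surfaces}

Set $G_k=\pi_1(\Sigma\setminus\{p_1,\ldots,p_k\},p_{k+1})$. Let $M_i\subset G_k$ be the normal closure of a meridian of $p_i$, and let $F_k=M_1\cdots M_k$ be the kernel of $G_k\to\pi$.

\begin{defi}
The \emph{reduced group} $R_k$ is the quotient of $G_k$ by the subgroups $[M_i,M_i]$, for $1\leq i\leq k$. We denote by $N_k$ the image of $F_k$ in $R_k$, so that $R_k/N_k=\pi$.
\end{defi}

Suppose that $\Sigma$ is aspherical. Then $F_k$ is the fundamental group of the plane $U$ minus a closed discrete set. It is thus free on meridians $x_q$, where $q$ runs over the lifts of $p_1,\ldots,p_k$. We say that $q$ has \emph{color} $i$ if it lies over $p_i$. The subgroup $M_i$ is the normal closure in $F_k$ of the generators of color $i$.

Let $\A_k$ be the quotient of the free ring $\Z\langle X_q\rangle$ by all monomials in which some color occurs twice. The elements of $\A_k$ involving color $i$ form an ideal of square zero. Hence $x_q\mapsto1+X_q$ defines a homomorphism $N_k\to\A_k^\times$, the \emph{Magnus expansion}. If $J_i\subset\Z[F_k]$ is the ideal generated by the $m-1$ with $m\in M_i$, the expansion induces an isomorphism
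\begin{equation}\label{eq:ring}
\Z[F_k]\big/(J_1^2+\cdots+J_k^2)\cong\A_k,
\end{equation}
whose inverse is $X_q\mapsto x_q-1$. The following is a colored version of a result of Milnor \cite{Milnor}.

\begin{lemma}\label{lem:magnus}
If $\Sigma$ is aspherical, the Magnus expansion is injective. Consequently, $N_k$ and $R_k$ are left-orderable.
\end{lemma}

\begin{proof}
We argue by induction on the number of colors. Let $A_i$ be the image of $M_i$ in $N_k$; it is an abelian normal subgroup. By deleting color $k$, we see that an element with trivial expansion lies in $A_k$.

The free group on the generators of the first $k-1$ colors acts on $A_k$ by conjugation, and this module is generated by the $x_q$ of color $k$. For $i<k$, the corresponding ideal $J_i$ sends $A_k$ into $A_i\cap A_k$, and annihilates $A_i\cap A_k$. By \eqref{eq:ring}, $A_k$ is therefore a module over $\A_{k-1}$. Write an element of $A_k$ as $\sum_q r_q\cdot x_q$, with $r_q\in\A_{k-1}$. In its expansion, the monomials that end with $X_q$ add up to $r_qX_q$. If the expansion is trivial, then all $r_q$ vanish.

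Filtering $N_k$ by the degree of the first nonconstant term of the expansion gives a finite normal series with torsion-free abelian quotients. The last assertion follows.
\end{proof}

The \emph{leading term} of $z\in N_k\setminus\{1\}$ is the nonzero homogeneous part of lowest positive degree in its expansion.

\begin{lemma}\label{lem:center}
Suppose that $k\geq1$, and let $\pi'$ be an infinite subgroup of $\pi$. Then the preimage of $\pi'$ in $R_k$ has trivial center.
\end{lemma}

\begin{proof}
Conjugation by an element lying over $g\in\pi$ sends $x_q$ to a conjugate in $N_k$ of $x_{gq}^{\pm1}$. The abelianization of $N_k$ is free on the $x_q$, and $\pi$ permutes the indices $q$ freely. So a central element $z$ lies in $N_k$.

On leading terms, the same conjugation acts by $X_q\mapsto\pm X_{gq}$. If $z\neq1$, the indices occurring in its leading term form a finite nonempty set invariant under $\pi'$, which is impossible.
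\end{proof}

\subsection{Deleting a strand}

Moving the last point along a loop defines a homomorphism $G_{n-1}\to P_n(\Sigma)$. The next statement is due to Habegger and Lin for the disk \cite{HL}; for closed orientable surfaces, compare \cite{Yura}.

\begin{prop}\label{prop:exact}
For $n\geq2$, moving and deleting the last strand induce an exact sequence
\[
R_{n-1}\longrightarrow hP_n(\Sigma)\longrightarrow hP_{n-1}(\Sigma)\longrightarrow1.
\]
If $\Sigma$ is aspherical, the first map is injective.
\end{prop}

\begin{proof}
We first check that the commutator of two meridians of $p_i$ maps to $1$. Start from the trivial braid, and represent these meridians by two lassos joining the last strand to strand $i$. We may take their tails embedded, and disjoint except at their common origin. A neighborhood of the lassos is then a ball meeting the braid in three parallel arcs, the first two of which belong to strand $i$.

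Up to a homotopy of the last strand, the commutator inserts in this ball a commutator of the pure braid group $P_3(D^2)=\langle A_{12},A_{13},A_{23}\rangle$. The full twist $A_{12}A_{13}A_{23}$ is central, so this group becomes abelian when $A_{12}$ is killed. The inserted braid is thus undone by crossing changes between the first two arcs, and these are self-crossing changes.

Next, suppose that the first $n-1$ strands of a pure braid are link-homotopically trivial. Perform the homotopy, dragging the last strand along. This strand ends up as a path in $(\Sigma\setminus\{p_1,\ldots,p_{n-1}\})\times[0,1]$, and can be homotoped there to a monotone one. This proves exactness.

For injectivity, we may assume by \cite{HL} that $\pi$ is infinite. Let $L\cup K$ be a pure string link with last strand $K$. Let $\mathcal G$ be the quotient of $\pi_1(\Sigma\times[0,1]\setminus L,(p_n,0))$ in which any two meridians of the same strand commute. The bottom and top surfaces give two homomorphisms
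\[
\iota_0,\iota_1:G_{n-1}\to\mathcal G,
\]
where $K$ is used to connect the base points.

Up to isomorphism, the triple $(\mathcal G,\iota_0,\iota_1)$ is a link-homotopy invariant. This is clear for isotopies, and for self-crossing changes of $K$. For a self-crossing change of $L$, remove a small ball around the crossing. By van Kampen's theorem, putting back either crossing adds two Wirtinger relations among the four meridians on the boundary of the ball. Once these meridians commute, the relations say in both cases that the two ends of each arc have the same meridian.

For the braid defined by $w\in R_{n-1}$, we have $\mathcal G=R_{n-1}$. The map $\iota_0$ is the projection, and $\iota_1$ is its conjugate by $w$. If the braid is link-homotopically trivial, then $\iota_0=\iota_1$. Hence $w$ is central, and $w=1$ by Lemma \ref{lem:center}.
\end{proof}

\begin{remark}\label{rem:pure}
Since $hP_1(\Sigma)=\pi$, Lemma \ref{lem:magnus} and Proposition \ref{prop:exact} show that $hP_n(\Sigma)$ is left-orderable, hence torsion-free, whenever $\Sigma$ is aspherical.
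\end{remark}

\section{Torsion}

In this section we prove part i of the Main Theorem.

\begin{theo}\label{thm:torsion}
For $n\geq2$, the group $hB_n(\Sigma)$ is torsion-free if and only if $\Sigma$ is aspherical.
\end{theo}

We start with a planar statement. It is contained in Graff's theorem \cite{Graff2}, whose proof also uses the Artin action.

\begin{prop}\label{prop:plane}
Let $p$ be a prime. If the permutation of $\gamma\in hB_p(D^2)$ is a $p$--cycle, then $\gamma^p\neq1$.
\end{prop}

\begin{proof}
A braid representing $\gamma$ acts on the free group $\langle x_1,\ldots,x_p\rangle$. It permutes the conjugacy classes of the generators cyclically, and it fixes $x_1\cdots x_p$. By \eqref{eq:ring}, it induces a ring automorphism $\Gamma$ of $\A_p$. The action on the reduced free group depends only on the link-homotopy class \cite{HL}. So if $\gamma^p=1$, then $\Gamma^p=1$.

The ideal $I=(X_1,\ldots,X_p)$ is then a module over $\Z[\Z/p]$. For $j\geq1$, the automorphism $\Gamma$ acts on $I^j/I^{j+1}$ by permuting the letters of each monomial. This action on monomials is free, as one sees on the first letter. Thus $I$ has a finite filtration with free quotients, and is a free $\Z[\Z/p]$--module. In a free module every invariant element is a norm, so
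\[
(1+X_1)\cdots(1+X_p)-1=v+\Gamma v+\cdots+\Gamma^{p-1}v
\]
for some $v\in I$.

Now make the variables commute, and take the coefficient of $X_1\cdots X_p$. This linear form is invariant under $\Gamma$. It takes the value $1$ on the left-hand side, and a multiple of $p$ on the right-hand side, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torsion}]
On $S^2$ or $\R P^2$, place the $n$ points regularly on a small circle, and rotate by $2\pi/n$ around its axis. The $n$th power of this braid comes from a loop in $SO(3)$, so the braid has finite order. Its permutation is nontrivial, so it gives a nontrivial torsion element of $hB_n(\Sigma)$.

Now let $\Sigma$ be aspherical, and suppose that $\beta\in hB_n(\Sigma)$ has prime order $p$. By Remark \ref{rem:pure}, its permutation contains a $p$--cycle. Keeping only the strands of this cycle, we get a braid $\gamma\in B_p(\Sigma)$ such that $\gamma^p$ is link-homotopically trivial.

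The first strand of $\gamma^p$ is the concatenation of the $p$ strands of $\gamma$, and it projects to a null-homotopic loop in $\Sigma$. We can therefore lift these strands one after the other to $U\times[0,1]$, and return to the starting point. This defines a braid $\widetilde\gamma$ on $p$ strands in the plane $U$, whose permutation is a $p$--cycle.

The braid $\widetilde\gamma^{\,p}$ consists of exactly one lift of each strand of $\gamma^p$. A link-homotopy from $\gamma^p$ to the trivial braid thus lifts to a link-homotopy from $\widetilde\gamma^{\,p}$ to the trivial braid. By compactness, it takes place over a disk. This contradicts Proposition \ref{prop:plane}.
\end{proof}

\section{Linearity}

Part ii of the Main Theorem is the union of Theorems \ref{thm:nonlinear} and \ref{thm:linear}.

\subsection{Negative Euler characteristic}

\begin{theo}\label{thm:nonlinear}
If $\chi(\Sigma)<0$ and $n\geq2$, then $hP_n(\Sigma)$ has no faithful finite-dimensional representation over any field.
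\end{theo}

\begin{proof}
The group $\pi$ contains a free group $F$ of rank two, which we lift to $R_{n-1}$. Let $x\in R_{n-1}$ be a meridian of $p_1$. Its conjugates under $F$ commute, and they are linearly independent in the abelianization of $N_{n-1}$. They hence generate a group $B\cong\Z[F]$, and Proposition \ref{prop:exact} shows that $hP_n(\Sigma)$ contains $B\rtimes F=\Z\wr F$.

This wreath product is known not to be linear, see \cite[Chap.~10]{Wehrfritz}; here is a proof. Suppose that it lies in $\GL_d(K)$, with $K$ algebraically closed. The Zariski closure of $B$ is the product of a diagonalizable group and a unipotent group, both normalized by $F$. Since $F$ permutes the finitely many weight spaces of the first one, a subgroup $F'$ of finite index centralizes it. For $f\in F'\setminus\{1\}$, the element $y=(f-1)\cdot x$ of $B$ is then unipotent. As $y$ has infinite order, $K$ has characteristic zero.

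The logarithm now embeds the $\Z[F']$--module generated by $y$ in the space of $d\times d$ matrices, with $F'$ acting by conjugation. Choose $m>d^4$ elements $f_1,\ldots,f_m$ of $F'$ that freely generate a free subgroup. The element
\[
r=\sum_{s\in S_m}\operatorname{sgn}(s)f_{s(1)}\cdots f_{s(m)}
\]
is nonzero in $\Z[F']$. It acts as zero on matrices, because it is alternating and multilinear in $m$ operators that are linearly dependent. Hence $r(f-1)=0$ in $\Z[F]$. This is impossible, since $r$ has finite support and $f$ has infinite order.
\end{proof}

\subsection{Nonnegative Euler characteristic}

\begin{theo}\label{thm:linear}
If $\chi(\Sigma)\geq0$, then $hB_n(\Sigma)$ is linear over $\C$.
\end{theo}

Suppose first that $\chi(\Sigma)=0$. Let $\Sigma^+$ be $\Sigma$ if it is orientable, and its orientation cover otherwise. This is an annulus or a torus, so $\pi^+=\pi_1(\Sigma^+)$ is free abelian. Let $R_k^+$ be the preimage of $\pi^+$ in $R_k$.

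\begin{lemma}\label{lem:triangular}
For $k\geq1$, the group $R_k^+$ has a faithful representation by complex upper triangular matrices, whose diagonal entries are characters of $\pi^+$.
\end{lemma}

\begin{proof}
Let $\mu_1,\ldots,\mu_m$ be meridians of the points of $\Sigma^+$ lying over $p_1,\ldots,p_k$, and let $c(j)$ be the color of $\mu_j$. Let $G_k^+$ be the preimage of $\pi^+$ in $G_k$. For the annulus, $G_k^+$ is free on $a,\mu_1,\ldots,\mu_m$. For the torus, it has one more generator $b$, and the single relation $aba^{-1}b^{-1}=\mu_1\cdots\mu_m$.

Choose characters $\theta_0,\ldots,\theta_k:\pi^+\to\C^\times$, and complex numbers $u_{j,r}$ for $1\leq j\leq m$ and $1\leq r\leq k$. We require the $u_{j,r}$ and the values of the $\theta_r$ on a basis of $\pi^+$ to be algebraically independent over $\Q$. We use matrices indexed by $0,\ldots,k$, over the ring $S=\C[t_1,\ldots,t_k]/(t_1^2,\ldots,t_k^2)$. Put $D(g)=\operatorname{diag}(\theta_0(g),\ldots,\theta_k(g))$, and
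\[
\rho(a)=D(a),\qquad \rho(\mu_j)=1+t_{c(j)}\sum_{r=1}^k u_{j,r}E_{r-1,r}.
\]

For the torus, put also $\rho(b)=YD(b)$, with $Y$ upper unitriangular. Writing $Z=\rho(\mu_1)\cdots\rho(\mu_m)$, the relation becomes $D(a)YD(a)^{-1}=ZY$, that is,
\[
\Big(\frac{\theta_r(a)}{\theta_s(a)}-1\Big)Y_{rs}=Z_{rs}+\sum_{r<l<s}Z_{rl}Y_{ls}\qquad(r<s).
\]
These equations determine $Y$ by induction on $s-r$.

In both cases we obtain a representation of $G_k^+$, in which an element lying over $g$ is upper triangular with diagonal $D(g)$. The matrices in $\rho(M_i)$ are congruent to $1$ modulo $t_i$, so they commute. Thus $\rho$ factors through $R_k^+$. Since $D$ is injective, the kernel lies in $N_k$.

The generators $x_q$ of $F_k$ are indexed by pairs $q=(j,g)$, and we may take $x_q$ to be the conjugate of $\mu_j$ by an element lying over $g\in\pi^+$. Then $\rho(x_q)-1$ is strictly upper triangular and divisible by $t_{c(j)}$. Its $(r-1,r)$ entry is $t_{c(j)}u_{j,r}\psi_r(g)$, where $\psi_r=\theta_{r-1}/\theta_r$. In particular, $X_q\mapsto\rho(x_q)-1$ defines a ring homomorphism on $\A_k$.

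Let $z\in N_k\setminus\{1\}$ have leading term $\sum n_{q_1\ldots q_s}X_{q_1}\cdots X_{q_s}$, with $q_r=(j_r,g_r)$. Terms of higher degree do not contribute to the $(0,s)$ entry of $\rho(z)$, which therefore equals
\[
\sum n_{q_1\ldots q_s}\prod_{r=1}^s t_{c(j_r)}\prod_{r=1}^s u_{j_r,r}\,\psi_r(g_r).
\]
Each product of variables $t_i$ here is a nonzero monomial of $S$, because the colors are distinct. The complex factors are distinct Laurent monomials in algebraically independent numbers. The entry is thus nonzero, and $\rho$ is faithful.

Finally, view $S^{k+1}$ as a complex vector space. The diagonal entries of $\rho$ lie in $\C$, so $\rho$ preserves any complete flag refining the standard flag of $S$--submodules.
\end{proof}

The next step is the ideal-power argument used by Swan for polycyclic groups \cite{Swan}.

\begin{lemma}\label{lem:aut}
The automorphisms of $R_k^+$ that preserve $N_k$ and induce the identity on $\pi^+$ form a group which is linear over $\C$.
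\end{lemma}

\begin{proof}
Let $d$ be the dimension of the representation of Lemma \ref{lem:triangular}, and let $\mathfrak a\subset\C[R_k^+]$ be the intersection of the kernels of its diagonal characters. This ideal is invariant under the automorphisms considered. It has finite codimension in a finitely generated algebra, so it is finitely generated as a left ideal, and $\C[R_k^+]/\mathfrak a^d$ has finite dimension.

The representation vanishes on $\mathfrak a^d$, so $R_k^+$ injects in $\C[R_k^+]/\mathfrak a^d$. The automorphisms hence act faithfully on this vector space.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
It suffices to treat a subgroup of finite index.

If $\chi(\Sigma)>0$, then $\pi$ is finite and $N_k$ is finitely generated. Being a product of finitely many abelian normal subgroups, $N_k$ is nilpotent. By Proposition \ref{prop:exact}, $hP_n(\Sigma)$ is virtually polycyclic, hence linear by the Auslander--Swan theorem \cite{Swan}.

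If $\chi(\Sigma)=0$, we use induction on $n$, starting from the virtually abelian group $hP_1(\Sigma)=\pi$. Let $\Lambda\subset hP_n(\Sigma)$ be the subgroup, of index at most two, of braids whose last strand has its class in $\pi^+$. Then $\Lambda\cap R_{n-1}=R_{n-1}^+$. Conjugation and deletion of the last strand give a homomorphism
\[
\Lambda\longrightarrow\Aut(R_{n-1}^+)\times hP_{n-1}(\Sigma).
\]
Its kernel is the center of $R_{n-1}^+$, which is trivial by Lemma \ref{lem:center}. A braid in $\Lambda$ acts on $\pi^+$ by conjugation by the class of its last strand, hence trivially. We conclude by Lemma \ref{lem:aut} and the induction hypothesis.
\end{proof}

\section{Orderability}

We now prove part iii of the Main Theorem. By Theorem \ref{thm:torsion}, we may assume that $\Sigma$ is aspherical. An aspherical surface which is not listed in part iii is either closed orientable of genus at least two, or nonorientable of genus at least three. The result thus follows from Propositions \ref{prop:three} and \ref{prop:order} and Theorem \ref{thm:noorder}.

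\subsection{Three or more strands}

\begin{prop}\label{prop:three}
For $n\geq3$, the group $hB_n(\Sigma)$ is not left-orderable.
\end{prop}

\begin{proof}
Work in a disk containing exactly three of the points, with standard generators $\sigma_1,\sigma_2$. Put $a_j=\sigma_1^j\sigma_2\sigma_1^{-j-1}$. These elements are nontrivial, as their permutations are, and the braid relation reads $a_0a_2=a_1$.

The braid $z=a_0^3$ is pure, and its closure is the Borromean link. Pure $3$--braids with vanishing linking numbers are classified up to link-homotopy by the triple linking number. This number is additive on such braids, and changes sign when two components are exchanged \cite{Milnor,HL}. Hence $\sigma_1z\sigma_1^{-1}=z^{-1}$, and
\[
a_0^3=a_2^3=z,\qquad a_1^3=z^{-1}.
\]
In a left order, $a_0$ and $a_2$ would have the same sign, and their product $a_1$ would have the opposite sign.
\end{proof}

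\subsection{Constructing orders on two strands}

From now on $n=2$, and $\sigma$ denotes the half twist in a disk containing $p_1$ and $p_2$. Compare Proposition \ref{prop:exact} with the Fadell--Neuwirth sequence $1\to G_1\to P_2(\Sigma)\to\pi\to1$ \cite{FN}. This gives
\begin{equation}\label{eq:two}
hB_2(\Sigma)=B_2(\Sigma)/[F_1,F_1],
\end{equation}
where $F_1$ is the normal closure of $\sigma^2$.

\begin{prop}\label{prop:order}
If $\Sigma$ is orientable with nonempty boundary, or embeds in the torus or in the Klein bottle, then $hB_2(\Sigma)$ is left-orderable.
\end{prop}

\begin{proof}
If $\Sigma\subset\Sigma'$, the kernel of $hB_2(\Sigma)\to hB_2(\Sigma')$ consists of pure braids, and is left-orderable by Remark \ref{rem:pure}. So it is enough to treat orientable surfaces of positive genus with one boundary component, the torus, and the Klein bottle.

In the first case, the quotient of $B_2(\Sigma)$ obtained by making $\sigma$ central is the Heisenberg group, a central extension of $H_1(\Sigma)$ by $\Z$ \cite{BPS}. This group is left-orderable, and is a quotient of $hB_2(\Sigma)$ by \eqref{eq:two}. The permutation factors through it, so the kernel is pure, and we are done.

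In the other two cases, write $\Sigma=(\R\times S^1)/(x,z)\sim(x+1,z^*)$, where $z^*=z$ for the torus and $z^*=\bar z$ for the Klein bottle. The sum of the first coordinates makes the space of unordered pairs of distinct points a bundle over $\R/\Z$. Its fiber $T$ is connected, and consists of the pairs $\{(x,z_1),(-x,z_2)\}$ with $0\leq x\leq\frac12$. Set
\[
f=\begin{cases}
z_1-(1-4x)z_2&\text{if }0\leq x\leq\frac14,\\
z_1-(4x-1)z_2^*&\text{if }\frac14\leq x\leq\frac12.
\end{cases}
\]
This quantity never vanishes. The labeling of the two points is ambiguous only for $x=0$ and $x=\frac12$, where exchanging them changes the sign of $f$. So $f^2$ is a continuous map $T\to\C^\times$, and choosing a square root of it amounts to ordering the two points. Its winding number is thus a homomorphism $d:\pi_1(T)\to\Z$ which is even exactly on pure braids.

The group $\pi_1(T)$ is the kernel of $B_2(\Sigma)\to\Z$, and it contains $F_1$. By \eqref{eq:two}, $d$ descends to the image of $\pi_1(T)$ in $hB_2(\Sigma)$. Hence $hB_2(\Sigma)$ is obtained from a subgroup of $hP_2(\Sigma)$ by two extensions with quotient $\Z$, and is left-orderable.
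\end{proof}

\subsection{An obstruction from intersection forms}

\begin{theo}\label{thm:noorder}
If $\Sigma$ is closed orientable of genus at least two, or nonorientable of genus at least three, then $hB_2(\Sigma)$ is not left-orderable.
\end{theo}

We first describe the group. Orient $U$, and let $w:\pi\to\{\pm1\}$ be the orientation character. The space
\[
\widetilde X=(U\times U)\setminus\bigsqcup_{g\in\pi}\Delta_g,\qquad\text{where }\Delta_g=\{(gv,v)\ |\ v\in U\},
\]
is a regular cover of the space of unordered pairs of distinct interior points of $\Sigma$. Its deck group is $W=(\pi\times\pi)\rtimes\Z/2$, and its fundamental group is $F_1$. By \eqref{eq:two}, we have an extension
\[
1\longrightarrow A\longrightarrow hB_2(\Sigma)\longrightarrow W\longrightarrow1,\qquad A=H_1(\widetilde X).
\]

The group $A$ is free abelian on the meridians $e_g$ of the planes $\Delta_g$. We orient $e_g$ so that the first point turns counterclockwise around $gv$. The action of $(k,l)\in\pi\times\pi$ is then
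\begin{equation}\label{eq:action}
(k,l)\cdot e_g=w(k)\,e_{kgl^{-1}}.
\end{equation}
We may assume that $\sigma$ maps to the flip $\tau\in W$, and that $\sigma^2=e_1$. Up to sign, the squares of the conjugates of $\sigma$ are exactly the $e_g$. The sign is always positive if $\Sigma$ is orientable.

Let $W_0$ be the normal closure of $\tau$. It is the kernel of the map $W\to H_1(\Sigma)$ sending $(k,l)$ to $[k]+[l]$. It is finitely generated: one can take $\tau$, the $(a,a^{-1})$ and the $([a,b],1)$, for $a$ and $b$ in a finite generating set of $\pi$. By \eqref{eq:action}, $e_g$ and $e_{g'}$ are in the same $W_0$--orbit, up to sign, as soon as $[g]\equiv[g']$ modulo $2$. Let $K\subset hB_2(\Sigma)$ be the preimage of $W_0$.

\begin{lemma}\label{lem:weight}
Given a left order on $hB_2(\Sigma)$, there is a nonzero, nondecreasing, $W_0$--invariant homomorphism $\varphi:A\to\R$. Moreover, $\varphi([x,y])=0$ for all $x,y\in K$ such that $[x,y]\in A$.
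\end{lemma}

\begin{proof}
In this proof we write $A$ multiplicatively, and set $|a|=\max(a,a^{-1})$.

Let $s>1$ be a conjugate of $\sigma^{\pm1}$, let $b\in A$, and put $a=[s,b]$. Since $s^2$ lies in the abelian group $A$, we have $sas^{-1}=a^{-1}$. For any $m\in\Z$, it follows that $(a^{-m}s)^2=s^2>1$. Hence $a^{-m}s>1$, and
\begin{equation}\label{eq:small}
[s,b]^m<s<s^2\qquad\text{for all }m\in\Z.
\end{equation}

Choose a finite set $\mathcal S$ of positive conjugates of $\sigma^{\pm1}$ whose images generate $W_0$, and whose squares generate $A$ as a $W_0$--module. Let $t$ be the largest of these squares. Consider the convex subgroups of $A$
\[
A^+=\{a\ |\ |a|\leq t^m\text{ for some }m\},\qquad A^-=\{a\ |\ |a|^m<t\text{ for all }m\}.
\]
By \eqref{eq:small}, $[s,A]\subset A^-$ for all $s\in\mathcal S$. So $A^-$ and $A^+$ are $W_0$--invariant, and $W_0$ acts trivially on $A/A^-$. As $A^+$ contains the squares of the elements of $\mathcal S$, we get $A^+=A$. The ordered group $A/A^-$ is then nontrivial and Archimedean, so it embeds in $\R$ by H\"older's theorem. This defines $\varphi$.

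For the last assertion, let $x,y\in K$ satisfy $x\leq a$ and $y\leq b$, with $a,b\in A$. Left invariance gives
\[
xy\leq xb=(xbx^{-1})x\leq(xbx^{-1})a,
\]
and the right-hand side has value $\varphi(a)+\varphi(b)$. Now $K$ is generated by $A$ and $\mathcal S$, and $s^{\pm1}<t$ for $s\in\mathcal S$. So every element of $K$ is bounded above by an element of $A$.

Suppose that $[x,y]\in A$. The same inequality yields a constant $C$ such that $\varphi([x^m,y^m])\leq Cm$ for all $m\geq1$. On the other hand, $A/A^-$ is central in $K/A^-$, so $\varphi([x^m,y^m])=m^2\varphi([x,y])$. Thus $\varphi([x,y])\leq0$, and equality follows by exchanging $x$ and $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noorder}]
Suppose that there is a left order. Take $\varphi$ as in Lemma \ref{lem:weight}, and put $\e(g)=\varphi(e_g)$. By \eqref{eq:action} and $W_0$--invariance, $\e$ is a function on $H_1(\Sigma)$ which satisfies
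\begin{equation}\label{eq:eps}
\e(h+2k)=w(k)\,\e(h).
\end{equation}
It therefore descends to the finite group $H=H_1(\Sigma;\Z/4)$. For a character $\theta$ of $H$, set $\widehat\e(\theta)=\sum_{h\in H}\e(h)\theta(h)$. By \eqref{eq:eps}, this vanishes unless $\theta^2=w$. We claim that it vanishes for every $\theta\neq1$.

Let $\widehat\Sigma$ be the cover of $\Sigma$ with group $H$. It inherits an orientation from $U$, since $w$ factors through $H$. Take transverse null-homologous loops $k$ and $l$ in $\Sigma$, based at $p_1$ and $p_2$ respectively, each avoiding the other base point. They lift to paths $\widetilde k,\widetilde l$ in $U$, and to closed curves $\widehat k,\widehat l$ in $\widehat\Sigma$.

Moving the first point along $k$, and the second along $l$, defines two elements $x,y\in K$. Their commutator lies in $A$, and is represented by the boundary of the square $\widetilde k\times\widetilde l$. Its coefficient on $e_g$ is the intersection number of this square with $\Delta_g$, which is $\widetilde k\cdot g\widetilde l$ up to a sign independent of $g$. Lemma \ref{lem:weight} thus gives
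\begin{equation}\label{eq:form}
\sum_{h\in H}\e(h)\,(\alpha\cdot h\beta)=0
\end{equation}
for $\alpha=[\widehat k]$ and $\beta=[\widehat l]$. Such classes span the kernel of $H_1(\widehat\Sigma;\C)\to H_1(\Sigma;\C)$, which is the sum of the eigenspaces $V_\theta$ of $H$ with $\theta\neq1$. So \eqref{eq:form} holds for all $\alpha$ and $\beta$ in this sum.

Now let $\theta\neq1$ satisfy $\theta^2=w$. Then $\theta\neq w$, so $\theta$ occurs neither in $H_0(\widehat\Sigma;\C)$ nor in $H_2(\widehat\Sigma;\C)$, and $\dim V_\theta=-\chi(\Sigma)$. The radical of the intersection form is spanned by the boundary circles. Its intersection with $V_\theta$ has dimension at most the number of boundary components of $\Sigma$. By the assumption on the genus, this number is less than $-\chi(\Sigma)$. Hence some $\beta\in V_\theta$ is not in the radical.

Since $h\alpha\cdot h\beta=w(h)\,\alpha\cdot\beta$, the space $V_\theta$ pairs only with $V_{w/\theta}=V_\theta$. So there is $\alpha\in V_\theta$ with $\alpha\cdot\beta\neq0$. For this pair, \eqref{eq:form} reads $\widehat\e(\theta)\,(\alpha\cdot\beta)=0$, which proves the claim.

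It follows that $\e$ is a nonzero constant. If $\Sigma$ is nonorientable, this contradicts \eqref{eq:eps}.

If $\Sigma$ is closed orientable of genus $\gamma$, it shows that all conjugates of $\sigma$ have the same sign, because their squares $e_g$ do. Let $\iota$ be a hyperelliptic involution of $\Sigma$. The assignment $v\mapsto\{v,\iota v\}$ maps the quotient of $\Sigma\setminus\operatorname{Fix}(\iota)$ by $\iota$, a sphere with $2\gamma+2$ punctures, to the space of unordered pairs. A counterclockwise loop around a puncture is sent to a conjugate of $\sigma$. A product of $2\gamma+2$ conjugates of $\sigma$ is therefore trivial, which is impossible for elements of the same sign.
\end{proof}

\end{document}
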